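\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{An elementary proof of the divergence inequality for log concave functions
\footnote{Keywords: $f$-divergence, log concave functions, entropy inequalities.
2020 Mathematics Subject Classification: 52A41, 26B25, 94A17}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $f$-divergence inequality of Caglar and Werner for log concave
functions. It uses no duality theory of convex functions and no regularity of the dual function.
These are replaced by the fact that a nonnegative continuous function which vanishes at infinity
has a maximum. Strict convexity is not needed. As a complement, we recover the known
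characterization of equality without elliptic regularity.
\end{abstract}

\section{Introduction}

Many affine inequalities for convex bodies have counterparts for log concave functions. In these,
the role of the polar body is played by the dual function \cite{AKM,Ball},
\[
\varphi^\circ(y)=\inf_{x\in\R^n}\frac{e^{-\langle x,y\rangle}}{\varphi(x)} .
\]
The counterpart of the affine isoperimetric inequality is the reverse log Sobolev inequality of
Artstein-Avidan, Klartag, Sch\"utt and Werner \cite{AKSW}. Caglar and Werner \cite{CW}
strengthened it by means of the \emph{$f$-divergence} of a log concave function
$\varphi=e^{-\psi}$,
\[
D_f(\varphi)=\int_{\{\varphi>0\}} f(\rho)\,\varphi\,dx,
\qquad
\rho=e^{2\psi-\langle x,\nabla\psi\rangle}\det(\Hess\psi).
\]
Their main result \cite[Theorem 1]{CW} reads as follows. The standing assumptions on $\varphi$
are listed at the end of this section.

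\begin{theo}\label{main}
Let $\varphi:\R^n\to[0,\infty)$ be log concave. For every convex $f:(0,\infty)\to\R$,
\begin{equation}\label{ineq}
D_f(\varphi)\ \geq\ f\left(\frac{\int\varphi^\circ}{\int\varphi}\right)\int\varphi ,
\end{equation}
and the opposite inequality holds for every concave $f$. The two sides agree when $f$ is affine,
and also when $\varphi(x)=Ce^{-\langle Ax,x\rangle}$ with $C>0$ and $A$ positive definite.
\end{theo}

For $f(t)=t$ the theorem is the identity
\begin{equation}\label{mean}
\int_{\{\varphi>0\}}\rho\,\varphi\,dx=\int_{\R^n}\varphi^\circ\,dy ,
\end{equation}
and Jensen's inequality then gives all other $f$. This reduction is made in \cite{CW}; for convex
bodies, see also Ludwig \cite{Ludwig}. So the whole work lies in (\ref{mean}).

The earlier proofs of (\ref{mean}) go through the theory of the Legendre transform
$\mathcal L\psi=-\ln\varphi^\circ$. In \cite{CW} the identity is a special case of a duality
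formula for $D_f(\varphi^\circ)$. That formula is proved by differentiating $\mathcal L\psi$ twice
and using that the gradients, and the Hessians, of $\psi$ and $\mathcal L\psi$ are mutually
inverse. The shortest derivation we know is that of Caglar, Fradelizi, Gu\'edon, Lehec, Sch\"utt
and Werner \cite[Section 2]{CFGLSW}. For strictly convex $\psi$ they substitute
$y=\nabla\psi(x)$, using that $\nabla\psi$ is a bijection between the interiors of the domains of
$\psi$ and $\mathcal L\psi$. This is the theorem on functions of Legendre type
\cite[Theorem 26.5]{Rockafellar}, which rests on subdifferentials and biconjugation. Otherwise
they appeal to Alexandrov's theorem and to McCann's change of variable formula \cite{McCann}.

We keep the substitution and Jensen's inequality, and dispense with all of this theory.
The key ingredient is the factorization
\begin{equation}\label{key}
\varphi(x)\,e^{\langle x,ty\rangle}
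=\Big(\varphi(x)\,e^{\langle x,y\rangle}\Big)^{t}\ \varphi(x)^{1-t},\qquad 0<t<1 .
\end{equation}
It shows that on each ray from the origin $\nabla\psi$ misses at most one point where
$\varphi^\circ>0$, which is all that (\ref{mean}) requires. In this way two classical devices
merge into one step: solving $\nabla\psi(x)=y$ by maximization, and proving along rays that the
boundary of a convex set is negligible. About $\varphi^\circ$ we use only its definition.

Theorem \ref{main} is proved in Section \ref{Section-proof}. Section \ref{Section-equality} is a
complement, not needed for the theorem, and treats the converse of the equality statement.

\vskip 2mm
In the whole note, $\varphi$ is continuous and integrable on $\R^n$, $\varphi(0)>0$, and
$\psi=-\ln\varphi$ is convex and $C^2$ on the open convex set $\Omega=\{\varphi>0\}$. The log
concave functions of \cite{CW} are those with $\psi:\R^n\to\R$, so they form the case
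$\Omega=\R^n$. We allow $\Hess\psi$ to be singular and put $f(0)=\lim_{t\downarrow0}f(t)$. We do
not assume that $D_f(\varphi)$ is finite.

\section{The divergence inequality.}\label{Section-proof}

\subsection{Background.}

We use the change of variable formula of calculus. Let $T:\Omega\to\R^n$ be a $C^1$ map which is
one-to-one on $U=\{\det dT\neq0\}$. Then, for every Borel function $g\geq0$,
\begin{equation}\label{change}
\int_\Omega g(T(x))\,|\det dT(x)|\,dx=\int_{T(\Omega)}g(y)\,dy .
\end{equation}
This is the formula for the diffeomorphism $T|_U$ \cite[Theorem 2.47]{Folland}. If $U\neq\Omega$,
one adds that $T(\Omega\setminus U)$ has measure zero \cite[Theorem 3-14]{Spivak}.

We also use that $\varphi$ vanishes at infinity. Indeed, for $a>0$ the set $\{\varphi>a\}$ is
open, convex and of finite volume, hence bounded.

Finally, we recall why the right hand side of (\ref{ineq}) makes sense, that is, why
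\[
m=\frac{\int\varphi^\circ}{\int\varphi}\in(0,\infty).
\]
Choose $r,R>0$ with $\varphi\geq\varphi(0)/e$ on $\{|x|=r\}$ and $\varphi\leq\varphi(0)/e$ on
$\{|x|=R\}$. The first bound gives $\varphi^\circ(y)\leq e^{1-r|y|}/\varphi(0)$. By log concavity,
the second gives $\varphi(x)\leq\varphi(0)e^{-|x|/R}$ for $|x|\geq R$, so that
$\varphi^\circ(y)>0$ for $|y|\leq1/R$.

\subsection{Proof of the inequality.}

\begin{lem}\label{lemma}
The mean of $\rho$ with respect to $\varphi\,dx$ is $m$, that is, (\ref{mean}) holds.
\end{lem}

\begin{proof}
Put $\varphi_y(x)=\varphi(x)e^{\langle x,y\rangle}$, so that $\varphi^\circ(y)=1/\sup\varphi_y$.
As $\ln\varphi_y$ is concave, the maximum points of $\varphi_y$ are exactly the $x\in\Omega$ with
$\nabla\psi(x)=y$. In particular,
\begin{equation}\label{value}
\varphi^\circ(\nabla\psi(x))=e^{\psi(x)-\langle x,\nabla\psi(x)\rangle}.
\end{equation}
If $\varphi_y$ has two maximum points, then $\psi$ is affine on the segment between them, and
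$\Hess\psi$ is singular at both. So (\ref{change}) applies to $T=\nabla\psi$ and gives
\begin{equation}\label{range}
\int_\Omega\rho\,\varphi\,dx=\int_\Omega\varphi^\circ(\nabla\psi)\det(\Hess\psi)\,dx
=\int_{\nabla\psi(\Omega)}\varphi^\circ\,dy .
\end{equation}

Now let $\varphi^\circ(y)>0$ and $0<t<1$. In (\ref{key}), the first factor on the right is bounded
and the second vanishes at infinity. Hence $\varphi_{ty}$ has a maximum point, which means that
$ty\in\nabla\psi(\Omega)$. Therefore the Borel set
$\{\varphi^\circ>0\}\setminus\nabla\psi(\Omega)$ has at most one point on each open ray from the
origin. By polar coordinates it has measure zero, and the last integral in (\ref{range}) equals
$\int\varphi^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be convex and let $\ell\leq f$ be an affine function with $\ell(m)=f(m)$. By
Lemma \ref{lemma},
\begin{equation}\label{tangent}
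D_f(\varphi)\ \geq\ \int_\Omega\ell(\rho)\,\varphi\,dx=\ell(m)\int\varphi=f(m)\int\varphi .
\end{equation}
For concave $f$, apply this to $-f$. If $f$ is affine, then $f=\ell$ and (\ref{tangent}) is an
equality. If $\varphi(x)=Ce^{-\langle Ax,x\rangle}$, then $\rho$ is the constant
$C^{-2}\det(A+A^{T})$. It thus coincides with its mean $m$, and (\ref{tangent}) is again an
equality.
\end{proof}

\noindent
{\bf Remarks.}
(i) The gradient can miss points where $\varphi^\circ>0$. For $\psi(x)=\sqrt{1+|x|^2}$ its range
is the open unit ball, while $\{\varphi^\circ>0\}$ is the closed one. Also, $\varphi^\circ$ need
not be twice differentiable, as $\psi(x)=|x|^4$ shows. Neither case needs separate treatment above.

\vskip 1mm
\noindent
(ii) When $\Omega\neq\R^n$, continuity of $\varphi$ cannot simply be dropped. Let $n=1$,
$\varphi(x)=e^{-x^2/4}$ on $(-1,1)$ and $\varphi=0$ elsewhere. Then $\varphi^\circ>0$ on $\R$. For
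$f(t)=t$, formula (\ref{range}) gives
$D_f(\varphi)=\int_{-1/2}^{1/2}\varphi^\circ<\int\varphi^\circ$, so (\ref{ineq}) fails. However,
(\ref{range}) does not use continuity at $\partial\Omega$. Hence (\ref{ineq}) remains true for
functions with such jumps if $\varphi^\circ$ is integrated over $\nabla\psi(\Omega)$ only.

\section{The case of equality.}\label{Section-equality}

Caglar, Kolesnikov and Werner \cite{CKW} characterized equality in (\ref{ineq}) with the help of
optimal transport and Caffarelli's regularity theory. Their uniqueness theorem also covers weak
solutions of the Monge-Amp\`ere equation $\rho=m$; see also \cite{CKLR}. Up to normalization, this
equation describes Lagrangian self-shrinkers \cite{CCY}, and its smooth solutions were classified
by Ding and Xin \cite[Theorem 2.3]{DX}. The test function below and the sign argument that goes
with it are theirs, and the final homogeneity step is from \cite{CCY}. The difference is that we
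obtain the integral identity (\ref{divfree}) without differentiating the equation, so that two
derivatives of $\psi$ suffice.

\begin{prop}
Let $f$ be strictly convex or strictly concave. If equality holds in (\ref{ineq}), then
$\varphi(x)=Ce^{-\langle Ax,x\rangle}$ with $C>0$ and $A$ positive definite.
\end{prop}

\begin{proof}
We may take $f$ convex. Then $f>\ell$ on $[0,\infty)\setminus\{m\}$. As $\rho$ is continuous,
equality in (\ref{tangent}) forces $\rho\equiv m$. Hence $H=\Hess\psi$ is positive definite and
$x\mapsto y=\nabla\psi(x)$ is a $C^1$ diffeomorphism of $\Omega$ onto an open set, under which
$\varphi^\circ(y)\,dy=m\,\varphi(x)\,dx$. We have $\nabla\varphi(x)=-y\,\varphi(x)$, and
differentiating (\ref{value}) gives $\nabla\varphi^\circ(y)=-x\,\varphi^\circ(y)$.

Let $g$ be a $C^1$ function with compact support in $\Omega$ and put $h(y)=g(x)$. Integration by
parts yields
\begin{align*}
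\int\langle x,\nabla g\rangle\,\varphi\,dx&=\int g\,\big(\langle x,y\rangle-n\big)\,\varphi\,dx,\\
\int\langle y,\nabla h\rangle\,\varphi^\circ\,dy&=\int h\,\big(\langle x,y\rangle-n\big)\,\varphi^\circ\,dy .
\end{align*}
The second right hand side is $m$ times the first, and $\nabla h(y)=H^{-1}\nabla g(x)$. Thus
\begin{equation}\label{divfree}
\int_\Omega\langle v,\nabla g\rangle\,\varphi\,dx=0,\qquad\text{where } v=x-H^{-1}\nabla\psi .
\end{equation}

Put $\theta=\langle x,\nabla\psi\rangle-2\psi$. Then $\nabla\theta=Hv$ and
$\langle v,\nabla\psi\rangle\leq\langle x,\nabla\psi\rangle$. Fix a smooth $\beta:\R\to(0,1)$ with
$\beta'>0$, and a smooth nonincreasing $\chi$ which is $1$ on $(-\infty,0]$ and $0$ on
$[1,\infty)$. For $k\geq\psi(0)$, the function $\eta_k=\chi(\psi-k)$ is supported in the compact
set $\{\varphi\geq e^{-k-1}\}\subset\Omega$. Wherever $\chi'(\psi-k)\neq0$, we have
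$\varphi\leq e^{-k}$ and, by convexity, $\langle x,\nabla\psi\rangle\geq\psi-\psi(0)\geq0$. So
(\ref{divfree}) with $g=\beta(\theta)\,\eta_k$ gives
\begin{align*}
\int_\Omega\beta'(\theta)\,\langle Hv,v\rangle\,\eta_k\,\varphi\,dx
&=\int_\Omega\beta(\theta)\,|\chi'(\psi-k)|\,\langle v,\nabla\psi\rangle\,\varphi\,dx\\
&\leq-e^{-k}\int_\Omega\langle x,\nabla\eta_k\rangle\,dx
=n\int_\Omega e^{-k}\eta_k\,dx .
\end{align*}
Since $e^{-k}\eta_k\leq e\,\varphi$, the last integral tends to $0$ as $k\to\infty$, by dominated
convergence. As $\eta_k\uparrow1$, we conclude that $v=0$.

Therefore $\theta\equiv\theta(0)=-2\psi(0)$, which is Euler's relation
$\langle x,\nabla w\rangle=2w$ for $w=\psi-\psi(0)$. It follows that $w(tx)=t^2w(x)$ for
$x\in\Omega$ and $0\leq t\leq1$. Differentiating twice at $t=0$, we find
$w(x)=\frac12\langle H(0)x,x\rangle$. So $\varphi$ has the stated form on $\Omega$. Since $\varphi$
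is continuous and vanishes on $\partial\Omega$, this boundary is empty and $\Omega=\R^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM}
S. Artstein-Avidan, B. Klartag and V. Milman,
\emph{The Santal\'o point of a function, and a functional form of the Santal\'o inequality},
Mathematika 51 (2004), 33--48.

\bibitem{AKSW}
S. Artstein-Avidan, B. Klartag, C. Sch\"utt and E. Werner,
\emph{Functional affine-isoperimetry and an inverse logarithmic Sobolev inequality},
J. Funct. Anal. 262 (2012), 4181--4204.

\bibitem{Ball}
K. Ball, \emph{Isometric problems in $\ell_p$ and sections of convex sets},
PhD thesis, University of Cambridge, 1986.

\bibitem{CFGLSW}
U. Caglar, M. Fradelizi, O. Gu\'edon, J. Lehec, C. Sch\"utt and E. M. Werner,
\emph{Functional versions of $L_p$-affine surface area and entropy inequalities},
Int. Math. Res. Not. (2016), 1223--1250; arXiv:1402.3250.

\bibitem{CKW}
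U. Caglar, A. V. Kolesnikov and E. M. Werner,
\emph{Pinsker inequalities and related Monge-Amp\`ere equations for log concave functions},
arXiv:2005.07055.

\bibitem{CW}
U. Caglar and E. M. Werner,
\emph{Divergence for $s$-concave and log concave functions},
Adv. Math. 257 (2014), 219--247; arXiv:1307.5409.

\bibitem{CCY}
A. Chau, J. Chen and Y. Yuan,
\emph{Rigidity of entire self-shrinking solutions to curvature flows}, arXiv:1003.3246.

\bibitem{CKLR}
A. Colesanti, A. Kolesnikov, G. Livshyts and L. Rotem,
\emph{On weighted Blaschke--Santal\'o and strong Brascamp--Lieb inequalities}, arXiv:2409.11503.

\bibitem{DX}
Q. Ding and Y. L. Xin,
\emph{The rigidity theorems for Lagrangian self shrinkers}, arXiv:1112.2453.

\bibitem{Folland}
G. B. Folland, \emph{Real Analysis}, second edition, Wiley, 1999.

\bibitem{Ludwig}
M. Ludwig, \emph{General affine surface areas}, Adv. Math. 224 (2010), 2346--2360.

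\bibitem{McCann}
R. J. McCann, \emph{A convexity principle for interacting gases},
Adv. Math. 128 (1997), 153--179.

\bibitem{Rockafellar}
R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Spivak}
M. Spivak, \emph{Calculus on Manifolds}, Benjamin, 1965.

\end{thebibliography}

\end{document}
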